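\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A direct proof of scattering for mass-critical NLS in $\h^3$]{A direct proof of global well-posedness and scattering for the radial defocusing mass-critical Schr\"odinger equation in $\h^3$}
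\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35P25, 35R01}
\keywords{Mass-critical NLS, hyperbolic space, scattering, local smoothing}

\begin{abstract}
Wilson and Yu showed that radial $L^2$ solutions of the defocusing mass-critical Schr\"odinger equation on $\h^3$ are global and scatter. We give a short proof that uses neither concentration compactness nor the corresponding Euclidean theorem. It bounds the scattering norm by the exponential of a power of the mass.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the defocusing mass-critical nonlinear Schr\"odinger equation (NLS) on three-dimensional hyperbolic space,
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta_{\h^3}u=|u|^{\frac43}u, & t\in\R,\quad x\in\h^3,\\
u(0)=\phi,
\end{cases}
\end{equation}
with $\phi\in L^2(\h^3)$ radial. Our aim is to derive the global well-posedness and scattering theorem of Wilson and Yu \cite{WY} directly from classical linear estimates.

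\subsection{Setup}
A \emph{solution} of \eqref{NLS} on an interval $I$ is a function $u\in C(I;L^2(\h^3))$ that lies in $L^{10/3}(I'\times\h^3)$ for every compact $I'\subset I$ and satisfies Duhamel's formula. Some spacetime condition is needed to give the nonlinearity a meaning, and this is the usual one. The mass and the energy,
\[
\int_{\h^3}|u|^2\,dx\qquad\text{and}\qquad\int_{\h^3}\tfrac12|\nabla u|^2+\tfrac3{10}|u|^{\frac{10}3}\,dx,
\]
are formally conserved, but only the first is finite for our data. On $\R^3$ the scaling of the equation preserves both the mass and the $L^{10/3}_{t,x}$ norm. The whole problem is to bound the latter in terms of the former.

\subsection{History}
The local theory in $L^2(\R^d)$ is due to Cazenave and Weissler \cite{CW}. Large radial data were treated by Tao, Visan and Zhang \cite{TVZ07} for $d\ge3$ and by Killip, Tao and Visan \cite{KTV} for $d=2$. Dodson removed the symmetry assumption; see \cite{Dod} for $d\ge3$. These proofs begin with a minimal blow-up solution \cite{TVZ08}, in the tradition of Bourgain's induction on energy \cite{Bour99} and of the method of Kenig and Merle \cite{KM}. Recently Wang \cite{Wang} gave a direct proof for the cubic equation on $\R^2$. It combines a modified energy with a bilinear virial identity, and obtains scattering from the pseudoconformal symmetry, which $\h^3$ lacks.

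On hyperbolic space, Strichartz estimates and subcritical scattering were established in \cite{BCS,AP,IS}. Ionescu, Pausader and Staffilani \cite{IPS} solved the energy-critical problem on $\h^3$ by importing the Euclidean theorem through a profile decomposition. Wilson and Yu \cite{WY} followed that route for \eqref{NLS}, and theirs is the only earlier proof we know. It uses bilinear and inverse Strichartz inequalities, a profile decomposition with Euclidean and hyperbolic profiles, the large data theorem of \cite{TVZ07,Dod}, and long-time Strichartz and Morawetz estimates for an almost periodic solution.

\subsection{Motivation}
Multiplication by $\sinh r$ turns radial functions on $\h^3$ into odd functions on the line \cite{Pie,BD,BCS}. In \cite{WY} this is applied to the linear flow, to obtain bilinear estimates. When it is applied to \eqref{NLS} itself, the geometry survives only as a decreasing coefficient in front of the nonlinearity. The natural class of such coefficients is scale invariant and contains the one that comes from $\R^3$. An estimate that is uniform over this class therefore has no need to distinguish Euclidean scales from hyperbolic ones.

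\subsection{Main result and discussion}

\begin{theorem}\label{thm main}
Let $\phi\in L^2(\h^3)$ be radial.
\begin{enumerate}
\item Problem \eqref{NLS} has a unique global solution $u\in C(\R;L^2(\h^3))$, and its mass is conserved. The map $\phi\mapsto u$ is Lipschitz from bounded sets of radial data to $C(\R;L^2(\h^3))$ with the supremum norm.
\item For an absolute constant $C$,
\begin{equation}\label{eq main}
\norm{u}_{L^{10/3}_{t,x}(\R\times\h^3)}\le\exp\big(C(1+\norm{\phi}_{L^2(\h^3)})^C\big).
\end{equation}
Moreover, there are $u_\pm\in L^2(\h^3)$ with $\norm{u(t)-e^{it\Delta_{\h^3}}u_\pm}_{L^2(\h^3)}\to0$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{WY}, with the explicit bound \eqref{eq main} added. The results we quote are all linear: the Strichartz estimates, the one-dimensional smoothing estimates, and the Christ--Kiselev lemma.

\begin{remark}
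The argument applies verbatim to radial solutions on $\R^3$; see Theorem \ref{thm line}. It thus reproves the three-dimensional case of \cite{TVZ07}, again with the bound \eqref{eq main}.
\end{remark}

Here is the idea. To a time interval $I$ and a frequency $N$ we attach a number $R_N(I)$, which measures in spacetime norms the part of the solution at frequencies near or above $N$. It is small for large $N$. We lower $N$ until $R_N(I)$ reaches a small threshold $\eps$. The key proposition says that the frequencies just crossed, together with a few more below them, carry mass at least $\eps^4$ at \emph{every} time in $I$. We then cut $I$ into boundedly many pieces on which $R_N$ is small again below those frequencies, and repeat on each piece. The frequency bands met along the way are disjoint, so conservation of mass limits the number of repetitions.

The estimates are closest to those of Tao, Visan and Zhang \cite{TVZ07}. From that paper we take the combination of weighted smoothing and radial Sobolev inequalities, the Morawetz estimate for the gradient of the low frequencies, and the use of the energy to stop mass from escaping to low frequencies. The quantity $R_N$ is a variant of the one in their high-frequency decay estimate. Truncated energies go back to Bourgain \cite{Bour98} and the $I$-method \cite{CKSTT}. Inductions that remove a fixed amount of a conserved quantity go back to \cite{Bour99}, and Tao \cite{Tao05} obtained exponential bounds in the radial energy-critical problem. What is new here is Proposition \ref{prop key}, which holds for every solution on every interval, and the counting argument built on it. Together they replace the minimal blow-up solution.

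Section \ref{sec prelim} contains the reduction to the line and the linear estimates. Section \ref{sec local} gives the local theory and a Morawetz inequality. In Section \ref{sec main} we deduce Theorem \ref{thm main} from Propositions \ref{prop key} and \ref{prop scales}, which are proved in Sections \ref{sec key} and \ref{sec scales}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
In Sections \ref{sec prelim} and \ref{sec local}, $A\lesssim B$ means $A\le CB$ with $C$ absolute. We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$, put $\inner{f,g}=\re\int_\R f\bar g\,dx$, and use the unitary Fourier transform on $\R$.

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For real $N>0$ let $P_{\le N}$ be the multiplier with symbol $\chi(\xi/N)$. Put $P_{>N}=1-P_{\le N}$ and $P=P_{\le1}$. Set
\[
\rho(x)=(1+|x|)^{-\frac23},\qquad\rho_N(x)=\rho(Nx).
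\]
Note that $\rho\in L^2(\R)$. For functions on $I\times\R$ we use two pairs of dual norms:
\begin{align*}
\norm{f}_{Y}&=\norm{\rho f}_{L^2_{t,x}},&\norm{h}_{Y^*}&=\norm{\rho^{-1}h}_{L^2_{t,x}},\\
\norm{f}_{Z}&=\norm{|x|^{-\frac25}f}_{L^{10/3}_{t,x}},&\norm{h}_{Z^*}&=\norm{|x|^{\frac25}h}_{L^{10/7}_{t,x}}.
\end{align*}
We write $Z(I)$ when the interval needs to be shown.

\subsection{A change of variables}\label{ssec COV}
On radial functions,
\[
\Delta_{\h^3}f=\frac1{\sinh r}(\partial_r^2-1)(f\sinh r),\qquad\Delta_{\R^3}f=\frac1r\partial_r^2(rf).
\]
Up to a constant factor, the maps $f\mapsto\sinh(x)f(|x|)$ and $f\mapsto xf(|x|)$ are unitary from the radial functions in $L^2(\h^3)$ and $L^2(\R^3)$ onto the odd functions in $L^2(\R)$. They carry the two Laplacians to $\partial_x^2-1$ and $\partial_x^2$.

The second map identifies the radial parts of $L^{10/3}(I\times\R^3)$ and $L^{10/7}(I\times\R^3)$ with the odd parts of $Z$ and $Z^*$. It identifies $P_{\le N}$ with a standard Littlewood--Paley projection on $\R^3$. Hence, on odd functions, $P_{\le N}$ is uniformly bounded on $Z$ and $Z^*$ and strongly continuous in $N$. It tends strongly to the identity as $N\to\infty$ and to zero as $N\to0$.

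Under the first map, $v(t,x)=e^{it}\sinh(x)u(t,|x|)$ turns \eqref{NLS} into
\begin{equation}\label{line}
iv_t+v_{xx}=F(v):=b(x)|v|^{\frac43}v,\qquad v\text{ odd in }x,
\end{equation}
with $b=|\sinh x|^{-4/3}$. We shall allow any even coefficient $b\in C^1(\R\setminus\{0\})$ such that
\begin{equation}\label{eq b}
0\le b(x)\le x^{-\frac43},\qquad0\le-b'(x)\le3x^{-\frac73}\qquad(x>0).
\end{equation}
The hyperbolic coefficient qualifies, because
\[
-x^{\frac73}b'(x)=\frac43\Big(\frac{x}{\sinh x}\Big)^{\frac43}x\coth x\le\frac43\cdot\frac{x(1+x)}{\sinh x}\le\frac83 .
\]
So does $b=|x|^{-4/3}$, which corresponds to the radial equation on $\R^3$. A solution of \eqref{line} is an odd $v\in C(I;L^2(\R))$ that lies in $Z$ on compact subintervals and satisfies Duhamel's formula. If $v$ is a solution, then
\begin{equation}\label{eq scaling}
v^N(t,x)=N^{-\frac12}v(t/N^2,x/N)
\end{equation}
is a solution with coefficient $N^{-4/3}b(x/N)$, which again satisfies \eqref{eq b}. This scaling preserves the mass and the $Z$ norm.

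\subsection{Strichartz and smoothing estimates}
We quote three results.

\begin{proposition}[Strichartz estimates; see \cite{Tao06} for $\R^3$ and \cite{AP,IS} for $\h^3$]\label{prop Str}
Let $X$ be $\R^3$ or $\h^3$, let $iu_t+\Delta_Xu=h$ on $I\times X$, and let $t_0\in I$. Then
\[
\norm{u}_{C(I;L^2(X))}+\norm{u}_{L^{10/3}(I\times X)}\lesssim\norm{u(t_0)}_{L^2(X)}+\norm{h}_{L^{10/7}(I\times X)}.
\]
\end{proposition}

Put $\Gamma h(t)=\int_{t_0}^te^{i(t-s)\partial_x^2}h(s)\,ds$. For odd functions on the line, the case $X=\R^3$ reads
\begin{equation}\label{eq Str}
\norm{e^{it\partial_x^2}f}_Z\lesssim\norm{f}_2,\qquad\norm{\Gamma h}_{C_tL^2_x}+\norm{\Gamma h}_Z\lesssim\norm{h}_{Z^*}.
\end{equation}

\begin{proposition}[Smoothing estimates, \cite{KPV}]\label{prop KPV}
On $\R\times\R$,
\[
\norm{|\partial_x|^{\frac12}e^{it\partial_x^2}f}_{L^\infty_xL^2_t}\lesssim\norm{f}_2,\qquad\norm{\partial_x\Gamma h}_{L^\infty_xL^2_t}\lesssim\norm{h}_{L^1_xL^2_t}.
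\]
\end{proposition}

\begin{proposition}[Christ--Kiselev lemma, \cite{CK}]\label{prop CK}
Let $X_1,X_2$ be Banach spaces and $1\le p<q\le\infty$. If an integral operator $h\mapsto\int_I\mathcal K(t,s)h(s)\,ds$ is bounded from $L^p(I;X_1)$ to $L^q(I;X_2)$, then restricting the integral to $s<t$, or to $s>t$, increases its norm by at most a factor $C_{p,q}$.
\end{proposition}

\subsection{Tools needed on the line}

\begin{lemma}\label{lem weights}
\begin{enumerate}
\item Convolution with a Schwartz function is bounded in the norms $\norm{\rho^{\pm1}f}_2$. So is $P_{\le N}$, uniformly for $N\ge\frac12$. For $N\in\{\frac12,1\}$ we have $\norm{\rho^{\pm1}P_{>N}f}_2\lesssim\norm{\rho^{\pm1}f_x}_2$.
\item If $f\in H^1(\R)$ is odd, then $\norm{\rho f/x}_2\le2\norm{\rho f_x}_2$.
\item If $f\in L^2(\R)$ is odd and $\hat f$ is supported in $[-2,2]$, then
\begin{equation}\label{eq pointwise}
|f(x)/x|^{\frac43}\lesssim\norm{f}_2^{\frac23}\norm{f_x}_2^{\frac23}\,\rho(x)^2.
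\end{equation}
If $f=f(t,x)$ has these properties at each time, then
\begin{equation}\label{eq YZ}
\norm{f}_Z^{\frac{10}3}\lesssim\norm{f}_{L^\infty_tL^2_x}^{\frac43}\norm{f}_Y^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\rho(x)^{\pm1}\le(1+|y|)\rho(x-y)^{\pm1}$, convolution with $k$ has norm at most $\int(1+|y|)|k(y)|\,dy$. This gives the first two assertions. If $\varphi$ is the kernel of $P_{\le N}$, then $P_{>N}f=k*f_x$ with $k(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\varphi$. This kernel is bounded and rapidly decreasing.

(2) As $\rho$ decreases on $(0,\infty)$, we have $\rho(x)|f(x)|\le\int_0^x\rho|f_x|$ for $x>0$. Apply Hardy's inequality.

(3) We have $\norm{f}_\infty^2\lesssim\norm{f}_2\norm{f_x}_2$ and $\norm{f_x}_\infty^2\lesssim\norm{f_x}_2\norm{f_{xx}}_2\lesssim\norm{f}_2\norm{f_x}_2$. Since $f(0)=0$, it follows that $|f(x)|\lesssim\min(1,|x|)\norm{f}_2^{1/2}\norm{f_x}_2^{1/2}$. This is \eqref{eq pointwise}. For \eqref{eq YZ}, write $\norm{f}_Z^{10/3}=\iint|f/x|^{4/3}|f|^2$ and use $\norm{f_x}_2\le2\norm{f}_2$.
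\end{proof}

\begin{lemma}\label{lem linear}
Let $g,h_1,h_2$ be odd, with $ig_t+g_{xx}=h_1+h_2$ on $I\times\R$, and let $t_0\in I$. Then
\begin{equation}\label{eq high}
\norm{P_{>1}g}_Y+\norm{P_{>1}g}_Z\lesssim\norm{P_{>1}g(t_0)}_2+\norm{P_{>1}h_1}_{Y^*}+\norm{P_{>1}h_2}_{Z^*}.
\end{equation}
If $h_1=0$, then also
\begin{equation}\label{eq low}
\norm{\partial_xPg}_Y\lesssim\norm{g(t_0)}_2+\norm{h_2}_{Z^*}.
\end{equation}
\end{lemma}

\begin{proof}
Because $\rho\in L^2$, we have $\norm{f}_Y\lesssim\norm{f}_{L^\infty_xL^2_t}$ and $\norm{h}_{L^1_xL^2_t}\lesssim\norm{h}_{Y^*}$. Let $Q=P_{>1/2}$, and let $T$ be $Q$ or $\partial_xP$. The symbol of $T$ is $O(|\xi|^{1/2})$, so Proposition \ref{prop KPV} gives
\[
\norm{Te^{it\partial_x^2}f}_Y\lesssim\norm{f}_2.
\]
Together with the dual of the first estimate in \eqref{eq Str}, this shows that $h\mapsto\int_ITe^{i(t-s)\partial_x^2}h(s)\,ds$ maps $Z^*$ to $Y$. For $T=Q$ it also maps $Y^*$ to $Z$, by duality. The time exponents satisfy $\frac{10}7<2<\frac{10}3$, so Proposition \ref{prop CK} shows that $T\Gamma:Z^*\to Y$ and $Q\Gamma:Y^*\to Z$ are bounded. This proves \eqref{eq low}.

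Next, $Q\Gamma:Z^*\to Z$ is bounded by \eqref{eq Str}. Finally $\norm{Q\Gamma h}_Y\lesssim\norm{\partial_x\Gamma h}_Y\lesssim\norm{h}_{Y^*}$ by Lemma \ref{lem weights}(1) and Proposition \ref{prop KPV}. Applying these bounds to Duhamel's formula for $P_{>1}g=QP_{>1}g$ gives \eqref{eq high}.
\end{proof}

\section{Local Theory, Stability and Morawetz Estimates}\label{sec local}

The first two statements are standard \cite{CW}. We recall the short proofs.

\begin{proposition}[Local well-posedness]\label{prop LWP}
Assume \eqref{eq b}. Every odd $v_0\in L^2(\R)$ is the value at $t=0$ of a unique maximal solution $v$ of \eqref{line}. Its mass is constant. If its $Z$ norm over the maximal interval is finite, then that interval is $\R$.
\end{proposition}

\begin{proof}
By \eqref{eq b} and H\"older's inequality,
\[
\norm{F(f)-F(g)}_{Z^*}\lesssim(\norm{f}_Z+\norm{g}_Z)^{\frac43}\norm{f-g}_Z.
\]
By \eqref{eq Str}, the Duhamel map is therefore a contraction on a small ball of $Z(I)$ whenever $\norm{e^{it\partial_x^2}v_0}_{Z(I)}$ is small, as it is for short $I$. The same estimate gives uniqueness. If $v\in Z$ up to a finite endpoint, then $F(v)\in Z^*$, so $v(t)$ has an $L^2$ limit there and the solution extends. Lastly, as $N\to\infty$,
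\[
\norm{P_{\le N}v(t)}_2^2-\norm{P_{\le N}v_0}_2^2=-2\int_0^t\inner{P_{\le N}v,iP_{\le N}F(v)}\,ds\longrightarrow-2\int_0^t\inner{v,iF(v)}\,ds=0.\qedhere
\]
\end{proof}

\begin{proposition}[Stability]\label{prop stab}
Let $u,\tilde u$ solve the equation in \eqref{NLS} on $I\ni0$, with $L^{10/3}(I\times\h^3)$ norms at most $S$. They need not be radial. Then
\[
\sup_{t\in I}\norm{u(t)-\tilde u(t)}_{L^2(\h^3)}\le C(S)\norm{u(0)-\tilde u(0)}_{L^2(\h^3)}.
\]
If $I=\R$, then $e^{-it\Delta_{\h^3}}u(t)$ converges in $L^2(\h^3)$ as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
Split $I$ into $O(1+S^{10/3})$ intervals on which both $L^{10/3}$ norms are below a small absolute constant. On each of them, Proposition \ref{prop Str} and H\"older's inequality bound $u-\tilde u$ in $C_tL^2_x\cap L^{10/3}_{t,x}$ by a constant times its $L^2$ norm at any one time. Iterating gives the first assertion. The second follows from
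\[
\norm{e^{-it\Delta_{\h^3}}u(t)-e^{-is\Delta_{\h^3}}u(s)}_{L^2}\lesssim\norm{u}_{L^{10/3}([s,t]\times\h^3)}^{\frac73}.\qedhere
\]
\end{proof}

The next estimate is a one-dimensional form of the Morawetz inequality; compare \cite{LS,TVZ07}. Put
\[
\psi(x)=\int_0^x\rho^2,\qquad\Lambda w=2\psi w_x+\psi'w.
\]
Then $|\psi|\le3$ and $|x|\psi'\le1$.

\begin{proposition}[Morawetz estimate]\label{prop Mor}
Assume \eqref{eq b}. Let $I$ be compact, and let $w:I\to H^3(\R)$ be odd in $x$ and absolutely continuous in $t$. If $iw_t+w_{xx}=F(w)+e$, then
\[
\norm{w_x}_Y^2\lesssim\norm{w}_{L^\infty_tL^2_x}\norm{w_x}_{L^\infty_tL^2_x}+\Big|\int_I\inner{e,\Lambda w}\,dt\Big|.
\]
\end{proposition}

\begin{proof}
We have
\[
\frac d{dt}\im\int\psi\,\bar ww_x\,dx=\im\int\bar w_t\,\Lambda w\,dx=\inner{-w_{xx}+F(w)+e,\Lambda w}.
\]
Integrate by parts on each half-line. There are no boundary terms, since $w$ and $\psi$ vanish at $x=0$. This gives
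\begin{align*}
\inner{F(w),\Lambda w}&=\int\big(\tfrac25\psi'b-\tfrac35\psi b'\big)|w|^{\frac{10}3}\ge0,\\
\inner{-w_{xx},\Lambda w}&=\int2\rho^2|w_x|^2-\tfrac12\psi'''|w|^2,\\
0\le\int|(\rho w)_x|^2&=\int\rho^2|w_x|^2-\rho\rho''|w|^2.
\end{align*}
For $x\ne0$ one has $\frac12\psi'''=\frac{14}9(1+|x|)^{-10/3}=\frac75\rho\rho''$. Hence $\inner{-w_{xx},\Lambda w}\ge\frac35\norm{\rho w_x}_2^2$. Now integrate in time.
\end{proof}

\section{The Proof of the Main Theorem}\label{sec main}

Theorem \ref{thm main} will follow from an a priori bound on the line.

\begin{theorem}\label{thm line}
Assume \eqref{eq b}, and let $v$ solve \eqref{line} on a compact interval $I$, with $\norm{v(t)}_2^2\le M$ for some $M\ge1$. Then $\norm{v}_{Z(I)}\le\exp(CM^C)$, where $C$ is absolute.
\end{theorem}

For the rest of the paper $v$ is such a solution, all time intervals are compact, and \emph{$A\lesssim B$ means $A\le CM^CB$ with $C$ absolute}. For $N>0$ define
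\begin{equation}\label{eq R}
R_N(I)=\norm{\rho_N\,\partial_xP_{\le N}v}_{L^2(I\times\R)}^2+N\norm{\rho_NP_{>N}v}_{L^2(I\times\R)}+\norm{P_{>N}v}_{Z(I)}.
\end{equation}
Only the first term is squared. The definition respects \eqref{eq scaling}: the quantity $R_\lambda(I)$ for $v$ equals $R_{\lambda/N}(N^2I)$ for $v^N$. At unit scale,
\[
R_1(I)=\norm{\partial_xPv}_Y^2+\norm{P_{>1}v}_Y+\norm{P_{>1}v}_Z.
\]

\begin{proposition}[Key proposition]\label{prop key}
There is $\eps=\eps(M)\in(0,1)$, with $\eps^{-1}\lesssim1$, such that the following holds. If $0<\lambda\le N$, $R_N(I)\le\eps^2$ and $R_\lambda(I)=\eps$, then
\[
\int_{\eps^2\lambda<|\xi|\le2N}|\hat v(t,\xi)|^2\,d\xi\ge\eps^4\qquad\text{for every }t\in I.
\]
\end{proposition}

\begin{proposition}\label{prop scales}
\begin{enumerate}
\item The function $N\mapsto R_N(I)$ is continuous on $(0,\infty)$ and tends to $0$ as $N\to\infty$.
\item Let $R_\lambda(I)\le1$, $0<\delta\le\frac12$ and $0<\eta\le1$. Then $I$ can be divided into $\lesssim(\delta\eta)^{-10/3}$ intervals $I_j$ with $R_{\delta\lambda}(I_j)\le\eta$.
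\end{enumerate}
\end{proposition}

We assume these two propositions for now.

\begin{proof}[Proof of Theorem \ref{thm line}]
Take $\eps$ from Proposition \ref{prop key}. Let $J\ge1$ be the bound on the number of intervals in Proposition \ref{prop scales}(2) for $\delta=\eps^2/2$ and $\eta=\eps^2$. Thus $J\lesssim1$.

\begin{claim}\label{claim}
Let $k\ge0$ be an integer. If an interval $I$ and a frequency $N$ satisfy
\[
R_N(I)\le\eps^2\qquad\text{and}\qquad\int_{|\xi|\le2N}|\hat v(t,\xi)|^2\,d\xi<k\eps^4\quad\text{for all }t\in I,
\]
then $\norm{v}_{Z(I)}^{10/3}\le J^k$.
\end{claim}

We argue by induction. For $k=0$ the hypothesis cannot hold, so let $k\ge1$. If $R_\lambda(I)<\eps$ for all $\lambda\in(0,N]$, then
\[
\norm{v}_{Z(I)}=\lim_{\lambda\to0}\norm{P_{>\lambda}v}_{Z(I)}\le\eps<1,
\]
and we are done. Otherwise, by continuity, $R_\lambda(I)=\eps$ for some $\lambda\le N$. Put $N'=\eps^2\lambda/2$. By Proposition \ref{prop key},
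\[
\int_{|\xi|\le2N'}|\hat v(t,\xi)|^2\,d\xi<(k-1)\eps^4\qquad\text{for all }t\in I.
\]
By Proposition \ref{prop scales}(2), $I$ is a union of at most $J$ intervals $I_j$ with $R_{N'}(I_j)\le\eps^2$. The induction hypothesis gives $\norm{v}_{Z(I_j)}^{10/3}\le J^{k-1}$, and summing over $j$ proves the claim.

By Proposition \ref{prop scales}(1), $R_N(I)\le\eps^2$ for some $N$. The claim then applies with $k=\lfloor M\eps^{-4}\rfloor+1$. Since $J\lesssim1$ and $k\lesssim1$, we have $J^k\le\exp(CM^C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $b=|\sinh x|^{-4/3}$, and let $v$ be the maximal solution of \eqref{line} with $v(0,x)=\sinh(x)\phi(|x|)$. Its mass is $\norm{\phi}_{L^2(\h^3)}^2/2\pi$. Apply Theorem \ref{thm line} on each compact subinterval, with $M=1+\norm{\phi}_{L^2(\h^3)}^2$. By Proposition \ref{prop LWP}, $v$ is global, and $\norm{v}_{Z(\R)}\le\exp(CM^C)$.

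The function $u(t,r)=e^{-it}v(t,r)/\sinh r$ lies in $C(\R;L^2(\h^3))$, has constant mass, and satisfies
\[
\norm{u}_{L^{10/3}(\R\times\h^3)}^{\frac{10}3}=2\pi\iint b|v|^{\frac{10}3}\,dx\,dt\le2\pi\norm{v}_{Z(\R)}^{\frac{10}3}.
\]
This is \eqref{eq main}. By Section \ref{ssec COV}, $u$ solves \eqref{NLS}. Indeed, the two Duhamel integrals correspond for bounded, compactly supported forcing terms, and hence for ours by truncation and Proposition \ref{prop Str}. Uniqueness, Lipschitz dependence and scattering now follow from Proposition \ref{prop stab}.
\end{proof}

\section{Proof of Proposition \ref{prop key}}\label{sec key}

By scaling we may assume that $\lambda=1\le N$. Let $\eps\in(0,1)$ be chosen at the end; no implicit constant depends on it. Suppose that, for some $t_0\in I$,
\begin{equation}\label{eq gap}
\int_{\eps^2<|\xi|\le2N}|\hat v(t_0,\xi)|^2\,d\xi<\eps^4.
\end{equation}
We shall show that $R_1(I)\lesssim\eps^{9/8}$. Write
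\[
w=Pv,\qquad z=P_{>1}v,\qquad G=F(v)-F(w),\qquad K=\norm{w_x}_{L^\infty_tL^2_x}.
\]
Then $K\lesssim1$, and the hypothesis $R_1(I)=\eps$ gives
\begin{equation}\label{eq hyp}
\norm{w_x}_Y\le\eps^{\frac12},\qquad\norm{z}_Y+\norm{z}_Z\le\eps.
\end{equation}
Since $F(v)\in Z^*$, Bernstein's inequality on $\R^3$ shows that $P_{\le2}F(v)\in L^1(I;H^m)$ for every $m$. So $P_{\le2}v$, and with it $w$, is absolutely continuous with values in $H^m$. This justifies the differentiations below.

\subsection*{Step 1: The nonlinear terms}
By \eqref{eq pointwise},
\[
V:=|w/x|^{\frac43}\lesssim K^{\frac23}\rho^2.
\]
From \eqref{eq b} we get $|F(w)|\le V|w|\lesssim\min(|w|,|w/x|)$ and $|\partial_xF(w)|\lesssim V(|w_x|+|w/x|)$. Parts (1) and (2) of Lemma \ref{lem weights}, together with \eqref{eq hyp}, give
\begin{equation}\label{eq Fw}
\norm{F(w)}_Y+\norm{\Lambda w}_Y\lesssim\eps^{\frac12},\qquad\norm{P_{>1}F(w)}_{Y^*}\lesssim\norm{\partial_xF(w)}_{Y^*}\lesssim K^{\frac23}\eps^{\frac12}.
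\end{equation}
Split $G=G_1+G_2$ into the odd functions $G_1=G\mathbf 1_{|z|\le|w|}$ and $G_2=G\mathbf 1_{|z|>|w|}$. Then $|G_1|\lesssim V|z|$ and $|G_2|\lesssim|x|^{-4/3}|z|^{7/3}$, so
\begin{equation}\label{eq G}
\norm{G_1}_{Y^*}\lesssim K^{\frac23}\eps,\qquad\norm{G_2}_{Z^*}\lesssim\eps^{\frac73}.
\end{equation}

Now let $f$ be any one of $w_{xx}=\partial_xP_{\le2}w_x$, $PF(w)$ and $P\Lambda w$. Then $f$ is odd, $\hat f$ is supported in $[-2,2]$, and $\norm{f}_{L^\infty_tL^2_x}\lesssim1$. Also $\norm{f}_Y\lesssim\eps^{1/2}$, by \eqref{eq hyp}, \eqref{eq Fw} and Lemma \ref{lem weights}(1). Hence $\norm{f}_Z\lesssim1$ by \eqref{eq YZ}, and \eqref{eq G} yields
\begin{equation}\label{eq pair}
\int_I\int_\R|f||G|\,dx\,dt\lesssim K^{\frac23}\eps^{\frac32}+\eps^{\frac73}.
\end{equation}

\subsection*{Step 2: The energy}
Define
\[
\E(t)=\frac12\int\xi^2\chi(\xi)|\hat v(t,\xi)|^2\,d\xi+\frac3{10}\int b|w(t)|^{\frac{10}3}\,dx.
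\]
Since $\chi^2\le\chi$, we have $\norm{w_x(t)}_2^2\le2\E(t)$. We use $\chi$ rather than $\chi^2$ so that no commutator appears in the derivative. Indeed, $\inner{PF(w),iF(w)}=0$ because $P$ is self-adjoint, and therefore
\[
\E'=\inner{w_{xx},iF(v)}+\inner{F(w),iw_{xx}-iPF(v)}=\inner{w_{xx}-PF(w),iG}.
\]

At time $t_0$, by \eqref{eq gap}, the first integral in $\E$ is at most $\eps^4M+4\eps^4$. In particular $\norm{w_x(t_0)}_2\lesssim\eps^2$. By \eqref{eq pointwise}, the second integral is at most
\[
\norm{w(t_0)}_\infty^2\int V(t_0,x)\,dx\lesssim\norm{w_x(t_0)}_2^{\frac53}\lesssim\eps^{\frac{10}3}.
\]
Integrating $\E'$ from $t_0$ in both directions and using \eqref{eq pair}, we obtain $K^2\lesssim K^{2/3}\eps^{3/2}+\eps^{7/3}$. Hence
\begin{equation}\label{eq K}
K\lesssim\eps^{\frac98}+\eps^{\frac76}\lesssim\eps^{\frac98}.
\end{equation}

\subsection*{Step 3: The low frequencies}
The function $w$ solves $iw_t+w_{xx}=F(w)+e$ with $e=PG-P_{>1}F(w)$. By Proposition \ref{prop Mor}, followed by \eqref{eq pair}, \eqref{eq Fw} and \eqref{eq K},
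\begin{equation}\label{eq A}
\begin{aligned}
\norm{w_x}_Y^2&\lesssim K+\int_I\int_\R|P\Lambda w||G|\,dx\,dt+\norm{P_{>1}F(w)}_{Y^*}\norm{\Lambda w}_Y\\
&\lesssim K+K^{\frac23}\eps+\eps^{\frac73}\lesssim\eps^{\frac98}.
\end{aligned}
\end{equation}

\subsection*{Step 4: The high frequencies}
Write $z=P_{>1}P_{>N}v+P_{>1}P_{\le N}v$. Since $\rho\le N\rho_N$, the $Y$ and $Z$ norms of the first term are $\lesssim R_N(I)\le\eps^2$. For the second term apply \eqref{eq high} with
\[
g=P_{\le N}v,\qquad h_1=P_{\le N}(F(w)+G_1),\qquad h_2=P_{\le N}G_2.
\]
By \eqref{eq gap}, $\norm{P_{>1}g(t_0)}_2\le\eps^2$. The operator $P_{\le N}$ is uniformly bounded on $Y^*$ and $Z^*$, so \eqref{eq Fw}, \eqref{eq G} and \eqref{eq K} give
\begin{equation}\label{eq D}
\norm{z}_Y+\norm{z}_Z\lesssim\eps^2+K^{\frac23}\eps^{\frac12}+\eps^{\frac73}\lesssim\eps^{\frac54}.
\end{equation}

Adding \eqref{eq A} and \eqref{eq D}, we find
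\[
\eps=R_1(I)\le C_0M^{C_0}\eps^{\frac98}
\]
for an absolute constant $C_0\ge1$. This is false for $\eps=(2C_0M^{C_0})^{-8}$. With that choice \eqref{eq gap} holds at no time $t_0\in I$, which proves Proposition \ref{prop key}.\qed

\section{Proof of Proposition \ref{prop scales}}\label{sec scales}

\emph{Part (1).} Since $I$ is compact, $\partial_xP_{\le N}v$ and $P_{>N}v$ depend continuously on $N$ in $L^2(I\times\R)$. Also $\rho_N$ is continuous in $L^\infty$, and $P_{>N}v$ is continuous in $Z(I)$. So $R_N(I)$ is continuous in $N$.

Fix $t_0\in I$ and $L>0$, and put
\[
g=P_{>L}v,\qquad\sigma_L=\norm{P_{>L}v(t_0)}_2+\norm{P_{>L}F(v)}_{Z^*}.
\]
For $N\ge2L$ we have $P_{>N}v=P_{>N}g$ and $P_{\le N}v=P_{\le L}v+P_{\le N}g$. Apply Lemma \ref{lem linear}, with $h_1=0$, to the rescaled function $g^N$. The scaling leaves unchanged both the $L^2$ norm of the data and the $Z^*$ norm of the forcing term. Therefore
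\[
R_N(I)\lesssim\norm{\rho_N\partial_xP_{\le L}v}_{L^2(I\times\R)}^2+\sigma_L^2+\sigma_L.
\]
The first term tends to $0$ as $N\to\infty$, by dominated convergence. Since $\sigma_L\to0$ as $L\to\infty$, we conclude that $R_N(I)\to0$.

\emph{Part (2).} By scaling we may assume $\lambda=1$. Put $w=Pv$ and $z=P_{>1}v$, so that $\norm{w_x}_Y$, $\norm{z}_Y$ and $\norm{z}_Z$ are at most $1$. Since $\delta\le\frac12$,
\[
P_{\le\delta}v=P_{\le\delta}w,\qquad P_{>\delta}v=z+P_{>\delta}w.
\]
We have $\delta\rho_\delta\le\rho\le\rho_\delta\le\delta^{-2/3}\rho$. Lemma \ref{lem weights}(1), rescaled to frequency $\delta$, gives
\[
\norm{\rho_\delta\partial_xP_{\le\delta}w}_{L^2_{t,x}}+\delta\norm{\rho_\delta P_{>\delta}w}_{L^2_{t,x}}\lesssim\norm{\rho_\delta w_x}_{L^2_{t,x}}\le\delta^{-\frac23}.
\]
In particular $\norm{P_{>\delta}w}_Y\lesssim\delta^{-5/3}$, so $\norm{P_{>\delta}w}_Z^{10/3}\lesssim\delta^{-10/3}$ by \eqref{eq YZ}. Adding the contribution of $z$, we get
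\[
\int_I\int_\R\Big(\rho_\delta^2|\partial_xP_{\le\delta}v|^2+\delta^2\rho_\delta^2|P_{>\delta}v|^2+|x|^{-\frac43}|P_{>\delta}v|^{\frac{10}3}\Big)\,dx\,dt\lesssim\delta^{-\frac{10}3}.
\]
Divide $I$ into $\lesssim(\delta\eta)^{-10/3}$ intervals $I_j$ on each of which this integral is at most $(\eta/3)^{10/3}$. Each of the three terms of $R_\delta(I_j)$ is then at most $\eta/3$.\qed

\begin{thebibliography}{99}

\bibitem{AP} J.-P. Anker and V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1853--1869.

\bibitem{BCS} V. Banica, R. Carles and G. Staffilani, \emph{Scattering theory for radial nonlinear Schr\"odinger equations on hyperbolic space}, Geom. Funct. Anal. \textbf{18} (2008), 367--399.

\bibitem{BD} V. Banica and T. Duyckaerts, \emph{Weighted Strichartz estimates for radial Schr\"odinger equation on noncompact manifolds}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 335--359.

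\bibitem{Bour98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{Bour99} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{Some remarks on the nonlinear Schr\"odinger equation in the critical case}, Lecture Notes in Math. \textbf{1394}, Springer, 1989, 18--29.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

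\bibitem{Dod} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{IPS} A. D. Ionescu, B. Pausader and G. Staffilani, \emph{On the global well-posedness of energy-critical Schr\"odinger equations in curved spaces}, Anal. PDE \textbf{5} (2012), 705--746.

\bibitem{IS} A. D. Ionescu and G. Staffilani, \emph{Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$}, Math. Ann. \textbf{345} (2009), 133--158.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 255--288.

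\bibitem{KTV} R. Killip, T. Tao and M. Visan, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. \textbf{11} (2009), 1203--1258.

\bibitem{LS} J. E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{Pie} V. Pierfelice, \emph{Weighted Strichartz estimates for the Schr\"odinger and wave equations on Damek--Ricci spaces}, Math. Z. \textbf{260} (2008), 377--392.

\bibitem{Tao05} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. \textbf{11} (2005), 57--80.

\bibitem{Tao06} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, Amer. Math. Soc., 2006.

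\bibitem{TVZ07} T. Tao, M. Visan and X. Zhang, \emph{Global well-posedness and scattering for the defocusing mass-critical nonlinear Schr\"odinger equation for radial data in high dimensions}, Duke Math. J. \textbf{140} (2007), 165--202.

\bibitem{TVZ08} T. Tao, M. Visan and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. \textbf{20} (2008), 881--919.

\bibitem{Wang} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

\bibitem{WY} B. Wilson and X. Yu, \emph{Global well-posedness and scattering for the defocusing mass-critical Schr\"odinger equation in the three-dimensional hyperbolic space}, arXiv:2310.12277.

\end{thebibliography}

\end{document}
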